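# A short proof of Goodarzi's criterion for sequential Cohen–Macaulayness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodarzi proved that a standard graded algebra is sequentially Cohen–Macaulay if and only if its Björner–Wachs polynomial is unchanged on passing to the reverse lexicographic generic initial ideal. We prove this with one elementary lemma and an induction on the number of variables. The proof uses no Borel-fixed ideals, no theorem on the depth of generic initial ideals, and no Ext or local cohomology. A short supplement derives the arithmetic degree criterion of Caviglia and De Stefani, for algebras, from the same induction.

## 1. Introduction

Let $k$ be a field and let $R=k[x_1,\dots,x_n]$ have the standard grading. Modules are finitely generated and graded, and $\dim 0=-\infty$. The dimension of an ideal $\mathfrak q$ means $\dim R/\mathfrak q$. We write $H(M)$ for the Hilbert series of $M$ in the variable $t$. Inequalities between series are coefficientwise. Initial ideals are taken in the reverse lexicographic order with $x_1>\dots>x_n$.

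The *dimension filtration* [Sch] of $M$ and its *layers* are
$$D_iM=\{m\in M:\dim Rm\le i\},\qquad U_iM=D_iM/D_{i-1}M .$$
Thus $D_iM$ is the largest submodule of dimension at most $i$, and $D_{-1}M=0$. By maximality, $U_iM$ is zero or has dimension $i$. The module $M$ is *sequentially Cohen–Macaulay* (sCM) if all its nonzero layers are Cohen–Macaulay. Its *Björner–Wachs polynomial* is
$$\operatorname{BW}(M;t,w)=\sum_{i\ge0}(1-t)^iH(U_iM)\,w^i .$$

Goodarzi defines the filtration of $R/I$ by intersecting the primary components of $I$ of dimension greater than $i$. This is the same filtration, since a primary decomposition $I=\bigcap\mathfrak q_j$ gives $\sqrt{I:f}=\bigcap_{f\notin\mathfrak q_j}\sqrt{\mathfrak q_j}$.

**Theorem 1** (Goodarzi [G, Theorem 17]). *Let $I\subseteq R$ be a homogeneous ideal. Then $R/I$ is sCM if and only if*
$$\operatorname{BW}(R/I;t,w)=\operatorname{BW}(R/\operatorname{gin}(I);t,w).$$

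### Previous results and proofs

Duval [D] proved the analogous statement for $h$-triangles and exterior algebraic shifting. Herzog and Sbarra [HS] characterized sCM modules by the invariance of the Hilbert series of local cohomology under $\operatorname{gin}$.

The simplest proof of Theorem 1 that I know in the literature is Goodarzi's own. Sbarra and Strazzanti [SS, §3] follow it to obtain a truncated version. It rests on three theorems:

- generic initial ideals are Borel-fixed (Galligo, Bayer–Stillman; see [E, Theorem 15.20]);
- the description of the associated primes and regular sequences of Borel-fixed ideals [E, Corollary 15.25];
- the Bayer–Stillman equality $\operatorname{depth}R/I=\operatorname{depth}R/\operatorname{gin}(I)$ [BS].

After five auxiliary statements [G, §4], it converts the sCM property into depth bounds. It then compares the generic initial ideal of each term of the dimension filtration with the dimension filtration of $\operatorname{gin}(I)$, through six equivalent conditions [G, Proposition 16].

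The strongest related result is due to Caviglia and De Stefani [CD]. Settling a conjecture of Lu and Yu, they show that equality of arithmetic degrees already implies the sCM property, for modules and in any filter regular coordinates. They use Peskine's characterization by Ext modules, semicontinuity along a partial degeneration, and a multiplicity criterion for Cohen–Macaulayness.

### What is new

The contribution of this note is the proof, which needs none of the results just listed.

Saturating and then cutting by the last variable is a standard form of induction. It goes back to [BS] and is applied to local cohomology or Ext in [HS], [SS] and [CD]. Its difficult step is the return from $M/xM$ to $M$, because the sCM property does not lift along a nonzerodivisor $x$ [CDSS, Example 1.6].

We run the induction on the series $H(D_iM)$ instead, and this difficulty disappears. There is an elementary inequality
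$$(1-t)H(D_{i+1}M)\le H(D_i(M/xM)),$$
and equality for all $i$ is exactly the condition needed for lifting (Lemma 2). Both directions of Theorem 1 then come from the single chain of inequalities (3) below. We never need to know the associated primes of the initial ideal, or that its quotient ring is sCM.

### Facts used

Besides the basic properties of associated primes and the definition of $\operatorname{gin}$, the proof uses three textbook facts.

**(F1)** $H(R/I)=H(R/\operatorname{in}(I))$ for every homogeneous ideal $I$ [E, Theorem 15.26].

**(F2)** If a linear form $x$ is a nonzerodivisor on $N$, then $H(N/xN)=(1-t)H(N)$ and $\dim N/xN=\dim N-1$. Moreover, $N$ is Cohen–Macaulay if and only if $N/xN$ is [BH, §2.1].

**(F3)** Every associated prime of a Cohen–Macaulay module $N$ has dimension $\dim N$ [BH, §2.1].

## 2. The proof

**Lemma 2.** *Let the linear form $x$ be a nonzerodivisor on $M$. Put $\bar M=M/xM$, and let $F_i$ be the image of $D_{i+1}M$ in $\bar M$.*

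*(a) $F_i\subseteq D_i\bar M$ and $H(F_i)=(1-t)H(D_{i+1}M)$.*

*(b) $M$ is sCM if and only if $\bar M$ is sCM and $F_i=D_i\bar M$ for all $i\geq 0$.*

*Proof.* A power of $x$ kills $D_0M$, so $D_0M=0$ and $F_{-1}=0$. Since $Rxm\cong Rm$, we have $xm\in D_jM$ only if $m\in D_jM$. Hence $x$ is a nonzerodivisor on $M/D_jM$, and so on every layer, and $xM\cap D_jM=xD_jM$. Therefore
$$F_i\cong D_{i+1}M/xD_{i+1}M,\qquad F_i/F_{i-1}\cong U_{i+1}M/xU_{i+1}M. \tag{1}$$
The first isomorphism and (F2) give (a).

If $F_i=D_i\bar M$ for all $i$, then by (1) the layers of $\bar M$ are the layers of $M$ modulo $x$. In that case (F2) shows that $M$ is sCM if and only if $\bar M$ is.

It remains to show that $F_i=D_i\bar M$ when $M$ is sCM. By (1) and (F2), $\bar M/F_i$ then has a finite filtration whose nonzero factors are Cohen–Macaulay of dimension greater than $i$. By (F3) it has no associated prime of dimension at most $i$. So its submodule $D_i\bar M/F_i$ is zero. ∎

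A sequence of linear forms $\ell_n,\dots,\ell_1$ is *filter regular* on $A=R/I$ if each $\ell_j$ acts injectively on $C_j/D_0C_j$, where $C_j=A/(\ell_{j+1},\dots,\ell_n)A$. Replacing $A$ by $A/D_0A$ divides each $C_j$ by a submodule of finite length, so it does not affect this condition.

**Theorem 3.** *Suppose that $x_n,\dots,x_1$ is filter regular on $A=R/I$, and let $B=R/\operatorname{in}(I)$. Then*
$$H(D_iA)\le H(D_iB)\quad\text{for all } i\ge0, \tag{2}$$
*and equality holds for all $i$ if and only if $A$ is sCM.*

*Proof.* We use induction on $n$. The case $n=0$ is trivial. Let $n\geq1$ and $x=x_n$.

*Step 1: saturate.* Write $D_0A=I'/I$. By (F1), the submodule $\operatorname{in}(I')/\operatorname{in}(I)$ of $B$ has the same Hilbert series as $I'/I$, so it too has finite length. For any submodule $L\subseteq M$ of finite length, $D_i(M/L)=(D_iM)/L$ for all $i\ge0$. So replacing $I$ by $I'$ subtracts the same polynomial from both sides of (2). The only layer of $A$ that changes is $U_0A$, which is always zero or Cohen–Macaulay. We may therefore assume $D_0A=0$. Then $x$ is a nonzerodivisor on $A$.

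*Step 2: cut.* Let $f\mapsto\bar f$ be the map $R\to\bar R=k[x_1,\dots,x_{n-1}]$ that sets $x=0$. Put
$$\bar A=\bar R/\bar I=A/xA,\qquad \bar B=\bar R/\operatorname{in}(\bar I).$$
Among monomials of a given degree, those divisible by $x$ are the smallest. So $\operatorname{in}(\bar f)=\operatorname{in}(f)$ whenever $f$ is homogeneous and $\bar f\ne0$. Thus $\operatorname{in}(\bar I)\subseteq\operatorname{in}(I)$, and $B$ is a quotient of the polynomial ring $\bar B[x]$. By (F1) and (F2), both have Hilbert series $H(\bar A)/(1-t)$. Hence $B=\bar B[x]$.

In particular, Lemma 2(a) applies to $B$. Since $D_{i+1}B$ contains $(D_i\bar B)[x]$, its image in $\bar B$ is all of $D_i\bar B$.

*Step 3: compare.* We have $D_0A=0$ and $D_0B=0$. Let $F_i$ be the image of $D_{i+1}A$ in $\bar A$. The induction hypothesis applies to $\bar A$, on which $x_{n-1},\dots,x_1$ is filter regular. Since $1/(1-t)$ has nonnegative coefficients, for every $i\ge0$ we get
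$$H(D_{i+1}A)=\frac{H(F_i)}{1-t}\ \le\ \frac{H(D_i\bar A)}{1-t}\ \le\ \frac{H(D_i\bar B)}{1-t}=H(D_{i+1}B). \tag{3}$$
The first two relations are Lemma 2(a), the third is the induction hypothesis, and the last follows from Step 2. This proves (2).

The first inequality in (3) is an equality for all $i$ exactly when $F_i=D_i\bar A$ for all $i$. By induction, the second is an equality for all $i$ exactly when $\bar A$ is sCM. By Lemma 2(b), both happen exactly when $A$ is sCM. ∎

*Proof of Theorem 1.* Since $H(D_iM)=\sum_{j\le i}H(U_jM)$, two modules have the same Björner–Wachs polynomial exactly when their submodules $D_i$ have the same Hilbert series for all $i$. By Theorem 3, it suffices to find filter regular coordinates in which $\operatorname{in}(I)=\operatorname{gin}(I)$.

Let $k$ be infinite. By the definition of $\operatorname{gin}$ [E, Theorem 15.18], there is a nonzero polynomial $\Phi$ on $(R_1)^n$ such that any $\ell_1,\dots,\ell_n$ with $\Phi(\ell_1,\dots,\ell_n)\neq0$ are coordinates in which the initial ideal of $I$ is $\operatorname{gin}(I)$. Choose $\ell_n,\dots,\ell_1$ in turn. At each step, require that $\Phi$ remain a nonzero polynomial in the forms not yet chosen. Require also that $\ell_j$ avoid the associated primes of $C_j/D_0C_j$, none of which contains $R_1$. These are finitely many nonempty Zariski-open conditions on $\ell_j\in R_1$, so they can be met together. ∎

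**Finite fields.** If $k$ is finite, $\operatorname{gin}(I)$ is defined by first extending scalars to the algebraic closure $K$. Theorem 1 then follows from the infinite case, because this extension preserves Hilbert series, dimension and depth, and commutes with $D_i$.

To check the last point, let $N=M/D_iM$. As an $R$-module, $N\otimes_kK$ is a direct sum of copies of $N$. So each of its associated primes over $R\otimes_kK$ contracts to an associated prime of $N$, which has the same dimension by integrality. That dimension exceeds $i$, and hence $D_i(N\otimes_kK)=0$.

## 3. Supplement: the arithmetic degree

The proof of Theorem 1 is complete. This section shows that (3) also gives a short proof of the stronger criterion of [CD] for algebras, at the cost of one Ext computation.

For $\dim N\le i$, put $e_i(N)=\lim_{t\to1^-}(1-t)^iH(N)$. This number is nonnegative and additive in $N$, and it vanishes exactly when $\dim N<i$. The arithmetic degree of $M$ is
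$$\operatorname{adeg}M=\sum_{i\geq 0}e_i(D_iM)=\operatorname{BW}(M;1,1).$$

Write $K^j(N)=\operatorname{Ext}_R^{n-j}(N,R)$. We use two standard facts:

- $K^j(N)=0$ unless $\operatorname{depth}N\le j\le\dim N$ [BH, §3.5].
- For $j\ge0$ we have $\dim K^j(N)\le j$, with equality exactly when $N$ has an associated prime of dimension $j$ [EHV, Theorem 1.1].

**Theorem 4** (Caviglia–De Stefani). *In the setting of Theorem 3, if $\operatorname{adeg}A=\operatorname{adeg}B$, then $A$ is sCM.*

*Proof.* Use induction on $n$ as before. Step 1 lowers both arithmetic degrees by the length of $D_0A$, so we may assume $D_0A=0$. Then (3) gives
$$e_{i+1}(D_{i+1}A)=e_i(F_i)\le e_i(D_i\bar A)\le e_i(D_i\bar B)=e_{i+1}(D_{i+1}B).$$
Summing over $i$ shows that these are all equalities. So $\bar A$ is sCM by induction, and for each $i\geq0$ the module $L=D_i\bar A/F_i$ has dimension less than $i$. By Lemma 2(b), it suffices to show that $L=0$.

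Suppose instead that $s=\dim L\ge0$. Put $N=A/D_{i+1}A$ and $\bar N=N/xN=\bar A/F_i$. The module $\bar N/L=\bar A/D_i\bar A$ is filtered by Cohen–Macaulay modules of dimension greater than $i$. Hence $K^j(\bar N/L)=0$ for $j\le i$, and so $K^j(\bar N)\cong K^j(L)$ for $j\le i$. Since $s+1\le i$, we obtain
$$K^{s+1}(\bar N)=0,\qquad \dim K^s(\bar N)=s.$$

By the proof of Lemma 2, $x$ is a nonzerodivisor on $N$. Ignoring degree shifts, we therefore have an exact sequence
$$0\to K^{s+1}(N)\xrightarrow{\ x\ }K^{s+1}(N)\to K^s(\bar N)\to K^s(N).$$
The module $N$ has no associated prime of dimension $s$ or $s+1$. Thus $\dim K^s(N)<s$ and $\dim K^{s+1}(N)\le s$. By (F2), the cokernel of $x$ has dimension less than $s$. So $\dim K^s(\bar N)<s$, a contradiction. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

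[BS] D. Bayer and M. Stillman, A criterion for detecting $m$-regularity, *Invent. Math.* 87 (1987), 1–11.

[CD] G. Caviglia and A. De Stefani, A criterion for sequential Cohen–Macaulayness, arXiv:2307.14483.

[CDSS] G. Caviglia, A. De Stefani, E. Sbarra and F. Strazzanti, On the notion of sequentially Cohen–Macaulay modules, *Res. Math. Sci.* 9 (2022); arXiv:2304.06609.

[D] A. M. Duval, Algebraic shifting and sequentially Cohen–Macaulay simplicial complexes, *Electron. J. Combin.* 3 (1996), R21.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[EHV] D. Eisenbud, C. Huneke and W. Vasconcelos, Direct methods for primary decomposition, *Invent. Math.* 110 (1992), 207–235.

[G] A. Goodarzi, Dimension filtration, sequential Cohen–Macaulayness and a new polynomial invariant of graded algebras, *J. Algebra* 456 (2016); arXiv:1504.04328.

[HS] J. Herzog and E. Sbarra, Sequentially Cohen–Macaulay modules and local cohomology, in *Algebra, Arithmetic and Geometry (Mumbai, 2000)*, Tata Institute of Fundamental Research, 2002; arXiv:math/0101082.

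[Sch] P. Schenzel, On the dimension filtration and Cohen–Macaulay filtered modules, in *Commutative Algebra and Algebraic Geometry (Ferrara)*, Dekker, 1999, 245–264.

[SS] E. Sbarra and F. Strazzanti, A rigidity property of local cohomology modules, *Proc. Amer. Math. Soc.* 145 (2017); arXiv:1511.02755.
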